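# The Optimal Convergence Speed of Online Sparse Signal Reconstruction under a Memory Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how many Gaussian measurements an online estimator needs in order to reconstruct every $S$-sparse signal of length $L$ to accuracy $\epsilon$. Batch methods need $\mathcal O(S\log L)$ measurements, however small $\epsilon$ is. Put $\lambda=\log(1/\epsilon)$. We prove that, as $\lambda/\log L\to\infty$, the online answer is
$$(2+o(1))\,\frac{S\lambda}{\log(\lambda/\log L)} .$$
The formula holds for every memory size from about $L+S^2$ numbers up to almost the $SL$ numbers of a batch method. It is attained by a projection scheme whose cost per measurement is linear in $L$ when $S\le\sqrt L$. The matching lower bound holds for noiseless data and unlimited computing power. Hence no online method equals the batch LASSO at high accuracy unless it stores almost as much data.

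## 1. Introduction

Compressed Sensing (CS) reconstructs an $S$-sparse vector of length $L$ from $\mathcal O(S\log L)$ random linear measurements [1, 2, 3]. In the absence of noise the reconstruction is exact, so the number of measurements does not depend on the required accuracy. The price is storage: a batch decoder keeps the whole measurement matrix, which has order $SL\log L$ entries.

Online methods avoid this cost by discarding measurements soon after they arrive. Kopsinis, Slavakis and Theodoridis [4] asked for online schemes that have low complexity and converge nearly as fast as batch ones. Their algorithm projects onto a sliding window of hyperslabs and onto weighted $\ell_1$ balls. They proved convergence, without a rate, and observed that the performance approaches that of the LASSO as the window, and thus the memory, grows. Multistage stochastic mirror descent [5, 6, 7] halves the error every $\mathcal O(S\log L)$ measurements. For $S$ proportional to $L$, the Bayesian schemes of [8, 9] also converge geometrically, and [8] suggests that a fundamental gap separates online from batch processing in the noiseless case.

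To establish such a gap, one needs a bound valid for all algorithms. Steinhardt and Duchi [10] obtained one for noisy sparse regression with sublinear memory. For dense vectors in dimension $d$ and memory below order $d^2$, Sharan, Sidford and Valiant [11] proved a bound of order $d\log\log(1/\epsilon)$. A recent preprint of OpenAI [12] improves it to $d\log(1/\epsilon)$, for exact measurements. Applied to a fixed support, these results constrain sparse estimators with $\mathcal O(S^2)$ bits. They say nothing when $S\ll\sqrt L$, because linear memory then holds a whole $S\times S$ system of equations. To the best of our knowledge, no lower bound growing with the accuracy was known for noiseless data in this regime.

This paper settles the regime, including the leading constant. With $\lambda=\log(1/\epsilon)\gg\log L$ and any fixed $\gamma>0$, the picture is the following.

| Memory $M$, in bits | Measurements needed |
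|---|---|
| $M=\mathcal O(S^2)$ | $\Omega(S\lambda)$, by [12] |
| $C(L+S^2)\lambda\le M\le L^{1-\gamma}S/\lambda^2$ | $(2+o(1))\,S\lambda/\log(\lambda/\log L)$, this paper |
| $M\ge CSL\lambda\log L$ | $\mathcal O(S\log L)$, by batch methods [3] |

Thus the best online convergence is faster than geometric, but only by a logarithm in the exponent. Extra memory brings no first-order gain until it almost suffices for batch processing. For $\epsilon=L^{-A}$ with $A$ large, the online cost is about $2A/\log A$ times $S\log L$.

The lower bound is the main contribution. It borrows two ideas: the expansion of a moment into independent copies, from [11, 12], and the backward propagation of success probabilities, from [12]. These do not suffice here. An estimator that guesses the support, which it can do with probability about $L^{-S}$, escapes the bound. An argument that loses a factor $e^{cS}$ for every $S$ measurements, as the dense one does, therefore stops at $\mathcal O(S\log L)$ measurements. We use signals with many scales, each of which hides the next, and we prove a one-block estimate with a much smaller loss.

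Section 2 describes the problem and Section 3 the memory model. Section 4 gives the algorithm and Section 5 its convergence properties. Section 6 contains the lower bound and its consequences, and Section 7 concludes. The proofs are in the Appendices.

## 2. Problem description

Logarithms are natural and $\|\cdot\|$ is the Euclidean norm. The distance from a point to a set is $d(\cdot,\cdot)$. The Gaussian law with mean $c$ and covariance $\Sigma$ is $N(c,\Sigma)$. A Gaussian matrix has independent $N(0,1)$ entries. The letter $C$ denotes constants that depend at most on the tolerance $\eta$ of the statement at hand, and that may change from line to line.

The unknown vector $h_*\in\mathbb R^L$ is called *admissible* if $\|h_*\|\le1$ and it has at most $S$ nonzero entries. It is observed through
$$y_n=x_n^Th_*+v_n,\qquad x_n\sim N(0,I_L),\quad v_n\sim N(0,\sigma^2),\qquad n=1,2,\dots,\tag{1}$$
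where all the $x_n$ and $v_n$ are independent. This is the signal reconstruction problem of [4].

The target accuracy is $\epsilon\in(0,1/2]$, and $\lambda:=\log(1/\epsilon)$. Throughout, $0\le\sigma\le\epsilon$. The problem thus covers both noiseless reconstruction and the time needed to reach the noise level. In this range, batch $\ell_1$ methods achieve error $\epsilon$ from $\mathcal O(S\log L)$ measurements [3].

## 3. Online estimation under the memory constraint

**Definition 1.** An *$M$-bit online estimator* has a state that takes at most $2^M$ values. Its initial state is independent of the signal and the data. At time $n$, it draws the new state from a Borel Markov kernel that may depend on $n$, on the old state and on the pair $(x_n,y_n)$. Its output $\hat h$ depends only on the last state and on fresh randomness.

No limit is placed on computation. Every implementation of an adaptive filter with finite word length is of this form. A filter that keeps a window of past measurements counts that window as part of its state.

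**Definition 2.** The *sample complexity* $n_*(M,\epsilon)$ is the least number of measurements with which some $M$-bit online estimator achieves $\|\hat h-h_*\|\le\epsilon$ with probability at least $2/3$, for every admissible $h_*$.

## 4. Proposed algorithmic framework

The algorithm maintains an active set $T_t$ and a precision $\rho_t$. It alternates between a least squares projection on the active set and a search for new coordinates, as the batch methods of [13, 14] do. Every step uses fresh measurements. What determines the speed is the rule for raising the precision.

**Algorithm.** Fix $\eta\in(0,1/10]$, and put
$$m_1=\lceil(1+\eta)S\rceil,\qquad m_2=\lceil\eta S\rceil,\qquad \rho_*=576\,S\log L/\epsilon^2 .$$
Start with $T_0=\emptyset$ and $\rho_0=S$. For $t=0,1,\dots$, while $\rho_t<\rho_*$, do the following.

1. *Fit.* Read $m_1$ measurements, and let $h_t$ be their least squares fit among the vectors supported on $T_t$.
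2. *Measure.* Read $m_2$ measurements, and set
$$\hat e_t^2=\epsilon^2+\frac2{m_2}\sum_n(y_n-x_n^Th_t)^2,\qquad \rho_{t+1}=\max\Big\{2\rho_t,\ \frac{\eta S}{\hat e_t^2}\Big\}.$$
3. *Detect.* Read $N_t=m_2+\lceil\rho_{t+1}\hat e_t^2\rceil$ measurements, and form
$$g_t=\frac1{N_t}\sum_n(y_n-x_n^Th_t)\,x_n .$$
Obtain $T_{t+1}$ by adding to $T_t$ every $j$ with $|g_{t,j}|\ge3\sqrt{\log L/\rho_{t+1}}$. Abort if $|T_{t+1}|>S$.

Finally, read $64S$ measurements and output their least squares fit on the last active set.

The fit needs only the normal equations on $T_t$. The algorithm therefore stores $\mathcal O(L+S^2)$ numbers and performs $\mathcal O(L+S^2)$ arithmetic operations per measurement, on average. It does not need to know $\sigma$.

## 5. Convergence properties of the algorithm

**Theorem 1.** Let $h_*$ be admissible. With probability at least $1-C(\lambda+\log L)(e^{-S/C}+1/L)$, the Algorithm returns $\hat h$ with $\|\hat h-h_*\|\le\epsilon$ after at most
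$$(2+12\eta)\,\frac{S\lambda}{\log(2+\lambda/\log L)}+CS\log L\tag{2}$$
measurements. It can be implemented with $C(L+S^2)(\lambda+\log L)$ bits.

*Proof.* See Appendix A. ∎

The mechanism is a budget argument. A round is slow only if many coordinates lie just below the detection threshold, and each coordinate can lie there for only a short time. Over $K$ rounds, the error therefore falls by a factor of about $\sqrt{K/\log L}$ per round, at a cost of about $S$ measurements per round.

## 6. Limits of online estimation

**Theorem 2.** For every $\eta\in(0,1)$ there is a constant $C$ with the following property. Let $M\ge L+S^2$ and put
$$\kappa:=\log\frac{LS}{M\lambda^2}.$$
If $\kappa\ge C$ and $\lambda\ge C\kappa$, then, even for $\sigma=0$,
$$n_*(M,\epsilon)\ \ge\ (2-\eta)\,\frac{S\lambda}{\log(\lambda/\kappa)} .\tag{3}$$

*Proof.* See Appendix B. ∎

A smaller memory can be padded to $L+S^2$ bits, so the assumption $M\ge L+S^2$ excludes no estimator. The two theorems combine into the main result.

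**Theorem 3.** Fix $\gamma>0$. Let $L\to\infty$ and $\lambda/\log L\to\infty$, and suppose that
$$C_0(L+S^2)\lambda\ \le\ M\ \le\ L^{1-\gamma}S/\lambda^2 ,$$
where $C_0$ is a sufficiently large absolute constant. Then, uniformly in $0\le\sigma\le\epsilon$,
$$n_*(M,\epsilon)=(2+o(1))\,\frac{S\lambda}{\log(\lambda/\log L)} .$$

*Proof.* The assumptions give $\gamma\log L\le\kappa\le\log L$. Hence $\log(\lambda/\kappa)=\log(\lambda/\log L)+\mathcal O(1)$, and Theorem 2 gives the lower bound.

They also give $L\ge S\ge L^\gamma\lambda^3$, so the failure probability in Theorem 1 tends to zero. The last term of (2) is of lower order. For fixed $\eta$ and large $L$, the constant in the memory bound of Theorem 1 is absolute (Appendix A.2). Let $\eta\to0$. ∎

**Remark 1.** Theorem 3 describes the optimal learning curve. Within its range, the smallest error that can be guaranteed after $KS$ noiseless measurements is $(K/\log L)^{-(1/2+o(1))K}$. The sudden drop to zero error seen in batch CS does not occur online.

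**Remark 2.** A scheme that keeps $w$ hyperslabs, such as that of [4], uses $\mathcal O(wL\lambda)$ bits when its words have $\mathcal O(\lambda)$ bits. It obeys the lower bound of Theorem 3 for all windows $w\le S/(CL^\gamma\lambda^3)$, however its weights and step sizes are tuned.

The proof of Theorem 2 is uniform in the initial state. Hence the same bound applies to the time needed to converge again after an abrupt change of $h_*$.

**Remark 3.** The lower bound concerns the worst admissible signal, and the hard signals have a large dynamic range. It also relies on independent regressors. The shift-structured regressors of system identification can be stored in $L+n$ numbers, and the theorem does not apply to them.

## 7. Conclusions

The sample complexity of online sparse reconstruction at high accuracy was determined, with its leading constant, over nearly the whole range of memory between $L+S^2$ and $SL$. A projection scheme at the lower end of this range is optimal throughout it. The gap between online and batch reconstruction is therefore caused by the loss of data, and no update rule can remove it. Estimators that make several passes over the data are not covered, and their complexity remains open.

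## Appendix A. The proof of Theorem 1

### A.1. Preliminaries

The following standard results are used in both Appendices.

**Fact 1** ([15]). If $g$ is standard Gaussian and $\Psi$ is $1$-Lipschitz, then $\Psi(g)-\mathbb E\Psi(g)$ exceeds $t>0$ with probability at most $e^{-t^2/2}$. Its $L^k$ norm is at most $C\sqrt k$ for $k\ge1$, with an absolute constant. Moreover, $\mathbb P(\chi_N^2/N\notin[1/2,2])\le2e^{-N/16}$.

**Fact 2** ([16]). For $a\ge b$, all singular values of an $a\times b$ Gaussian matrix lie in $[\sqrt a-\sqrt b-t,\ \sqrt a+\sqrt b+t]$ with probability at least $1-2e^{-t^2/2}$.

### A.2. The proof

We may assume that $S$ and $L$ exceed a constant depending on $\eta$, since otherwise the probability bound is void. Let $K$ be the number of rounds. The precision at least doubles in every round, so
$$K\le C(\lambda+\log L).\tag{4}$$
Let $r_t$ be the norm of $h_*$ outside $T_t$, and put $e_t^2=\|h_*-h_t\|^2+\sigma^2$. We first analyze one round, conditionally on the past.

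*Fit.* The coordinates outside $T_t$ and the noise together add to each output an independent $N(0,r_t^2+\sigma^2)$ variable. This variable is independent of the columns in $T_t$. The projection of the resulting vector onto the span of these columns has norm at most $2\sqrt{S(r_t^2+\sigma^2)}$, and the least singular value of the columns is at least $\eta\sqrt S/5$. By Facts 1 and 2, both bounds hold except with probability $Ce^{-S/C}$. Thus $e_t^2\le C(r_t^2+\sigma^2)$.

*Measure.* The residuals are independent $N(0,e_t^2)$ variables. By Fact 1, except with probability $Ce^{-S/C}$,
$$e_t^2+\epsilon^2\le\hat e_t^2\le4e_t^2+\epsilon^2\le C(r_t^2+\epsilon^2).\tag{5}$$

*Detect.* If $e_t=0$, there is nothing to detect and $g_t=0$. Otherwise, condition on the $N_t$ residuals, and let $Ve_t^2$ be their mean square. Then $V\in[1/2,2]$ except with probability $Ce^{-S/C}$.

For $j\notin T_t$, Gaussian regression on the residuals shows that $g_{t,j}-Vh_{*,j}$ is a centered Gaussian variable of variance at most $Ve_t^2/N_t\le2/\rho_{t+1}$. Except with probability $2/L$, all these variables are at most $\sqrt{8\log L/\rho_{t+1}}$ in modulus. Then only coordinates of the true support are added, and
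$$\rho_{t+1}h_{*,j}^2\le144\log L\qquad\text{for all } j\notin T_{t+1}.\tag{6}$$

By (4), all these events hold in all rounds with the stated probability. Assume that they do.

*The budget.* For a fixed $j$, the terms $\rho_th_{*,j}^2$ with $t\ge1$ and $j\notin T_t$ at least double from round to round. By (6), their sum is at most $288\log L$. Also, $\rho_0r_0^2\le S$ and $\sum_{t<K}\rho_t\epsilon^2\le2\rho_*\epsilon^2$. Therefore (5) gives
$$\sum_{t<K}\rho_t\hat e_t^2\le CS\log L.\tag{7}$$
Round $t$ reads at most $(1+5\eta)S+2\rho_t\hat e_t^2$ measurements. The total is thus at most $(1+5\eta)SK+CS\log L$.

*The number of rounds.* We have $\rho_{t+1}/\rho_t\ge\eta S/(\rho_t\hat e_t^2)$. Put $J=K-1$. If $J\ge1$, then (7) and the arithmetic–geometric mean inequality give
$$\frac{576\log L}{\epsilon^2}>\frac{\rho_J}{\rho_0}\ge\Big(\frac J{C\log L}\Big)^J .$$
Taking logarithms shows that $J\le(2+\eta)\lambda/\log(2+\lambda/\log L)$ once $\lambda/\log L$ exceeds a constant. Below that constant, (4) gives $K\le C\log L$. This proves (2).

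*The output.* By (6), $r_K^2\le144S\log L/\rho_*=\epsilon^2/4$. In the final fit, the least singular value is at least $6\sqrt S$ except with probability $2e^{-S/2}$. Arguing as in the first step,
$$\|\hat h-h_*\|^2\le r_K^2+(r_K^2+\sigma^2)/9\le0.4\,\epsilon^2 .$$

*Word length.* Except with probability $1/L$, all entries of all the measurements read are at most $L/\epsilon$ in modulus. All stored numbers are then bounded by an absolute power of $L/\epsilon$. By the singular value bounds, so are the Lipschitz constants of the fits as functions of the normal equations.

Round every stored number to a multiple of $(\epsilon/L)^{C_1}$, with $C_1$ a large absolute constant, rounding $\rho_t$ upward. Within a round, this changes the fit by at most $\epsilon/10$, the number $\hat e_t^2$ by at most $\epsilon^2/10$, and each $g_{t,j}$ by at most $0.1\sqrt{\log L/\rho_{t+1}}$. The above estimates absorb these errors. The errors do not accumulate, because each round was analyzed conditionally on the values actually stored. ∎

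## Appendix B. The proof of Theorem 2

### B.1. Preliminaries

Divide the coordinates of $\mathbb R^{kB}$ into $k$ sections of size $B$. Let $\mathcal V$ be the set of the $B^k$ unit vectors that have exactly one nonzero entry, equal to $1/\sqrt k$, in each section. The symbols $\mathbb P_b$ and $\mathbb E_b$ refer to the uniform law on $\mathcal V$.

The first lemma shows that few of these vectors lie near a subspace, even when its dimension is much larger than $k$.

**Lemma 1.** Let $q\ge k$, and let $R:=kB/q$ exceed a sufficiently large absolute constant. For every subspace $F$ of dimension at most $q$,
$$\mathbb P_b\big(d(b,F)^2\le1/2\big)\le R^{-k/8}.$$

*Proof.* Let $P$ be the orthogonal projection onto $F$, let $g$ be standard Gaussian in $\mathbb R^{kB}$, and put $t=\frac23\log R$. For $x\in\mathbb R^{kB}$, let $\psi_a(x)$ be the average of $e^{\mathrm i\sqrt t\,x_j}$ over the coordinates $j$ of section $a$. Put
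$$\Psi(g)=\frac1k\sum_{a=1}^k|\psi_a(g-Pg)| .$$
The Gaussian characteristic function and the independence of the sections give
$$\mathbb E_b\,e^{-tk\,d(b,F)^2/2}=\mathbb E_g\prod_{a=1}^k\psi_a(g-Pg)\le\mathbb E_g\Psi(g)^k .$$

The function $\Psi$ is $\sqrt{t/(kB)}$-Lipschitz, and
$$\Psi(g)\le\frac1k\sum_a|\psi_a(g)|+\sqrt{t/(kB)}\,\|Pg\| .$$
We have $\mathbb E|\psi_a(g)|\le e^{-t/2}+B^{-1/2}$ and $\mathbb E\|Pg\|\le\sqrt q$. Since $B\ge R$, Fact 1 yields
$$(\mathbb E\Psi^k)^{1/k}\le e^{-t/2}+B^{-1/2}+\sqrt{t/R}+C\sqrt{t/B}\le2R^{-1/3}.$$
By Markov's inequality, the probability in question is at most $e^{tk/4}(2R^{-1/3})^k=(2R^{-1/6})^k\le R^{-k/8}$. ∎

The second lemma shows that, on average over $b$, the vector $Yb$ acts like fresh noise. The failure probability is small enough for a union bound over all memory states. The expansion into independent copies follows [11, 12], except that we keep only the copies in general position.

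**Lemma 2.** Suppose that $\mathbb P_b(d(b,F)^2\le1/2)\le\zeta$ for every subspace $F$ of dimension less than $q$. Let $H:\mathcal V\times\mathbb R^m\to[0,1]$ be Borel, and suppose that
$$\mathbb E\,H(b,\,r+g/\sqrt2)\le W_0\qquad\text{for all } b\in\mathcal V,\ r\in\mathbb R^m,$$
where $g\sim N(0,I_m)$ and $W_0>0$. Let $Y$ be an $m\times kB$ Gaussian matrix and let $\nu>0$. With probability at least $1-e^{-q\nu}$,
$$\mathbb E_bH(b,Yb)\le2\zeta\max_bH(b,Yb)+2e^\nu W_0 .$$

*Proof.* Call a tuple $(b^1,\dots,b^q)$ *good* if each $b^i$ has squared distance more than $1/2$ from the span of its predecessors. Define
$$Z=|\mathcal V|^{-q}\sum_{\text{good tuples}}\ \prod_{i=1}^qH(b^i,Yb^i).$$
In a good tuple, the law of $Yb^i$ given $Yb^1,\dots,Yb^{i-1}$ is Gaussian with covariance at least $I_m/2$. It is therefore a mixture of laws $N(r,I_m/2)$. Successive conditioning gives $\mathbb EZ\le W_0^q$.

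Put $U=\mathbb E_bH(b,Yb)$, and suppose that the asserted inequality fails. For every $F$ of dimension less than $q$, the vectors with $d(b,F)^2\le1/2$ then contribute at most $U/2$ to $U$. Summing over $b^q,b^{q-1},\dots,b^1$ in turn gives
$$Z\ge(U/2)^q>e^{q\nu}W_0^q .$$
Markov's inequality completes the proof. ∎

The third lemma removes a sum of rapidly decreasing shifts from a Gaussian density. Its $j$-th term depends only on the first $j$ shifts, and has an exponentially small weight.

**Lemma 3.** Let $\varphi$ be the $N(0,I_m)$ density. Let $p\ge1$, $\nu>0$, $0<\theta\le1/(p+1)$ and $\delta^2=\nu/(p+1)$. Suppose that $\|\Delta_i\|\le\frac12\delta\theta^{i-1}$ for $i=1,\dots,r$, and put $c_j=\sum_{i\le j}(p+1)^i\Delta_i$. Then, for all $x$,
$$\varphi\Big(x-\sum_{i=1}^r\Delta_i\Big)\le e^\nu\sum_{j=0}^re^{-jp\nu/2}\,\varphi(x-c_j).$$

*Proof.* Every $a\ge0$ satisfies $a\le e^\nu+e^{-p\nu}a^{p+1}$. Apply this to $a=\varphi(x-D)/\varphi(x)$, where $\|D\|\le\delta$. Since $\varphi(x)a^{p+1}=e^{p(p+1)\|D\|^2/2}\varphi(x-(p+1)D)$, we obtain
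$$\varphi(x-D)\le e^\nu\varphi(x)+e^{-p\nu/2}\varphi(x-(p+1)D).\tag{8}$$
Put $D_j=(p+1)^j\sum_{i>j}\Delta_i$. Then $\|D_j\|\le\delta$, $D_r=0$, and $c_j+(p+1)D_j=c_{j+1}+D_{j+1}$. Apply (8) at the point $x-c_j$ with $D=D_j$, for $j=0,\dots,r-1$ in turn. ∎

### B.2. The hard signals

An estimator can add noise to its own input, so it suffices to treat $\sigma=0$. We take $\eta\le1/10$ and prove (3) with $2-\mathcal O(\eta)$ in place of $2-\eta$, where the implied constant is absolute.

The hypotheses imply
$$S\ge e^\kappa\lambda^2,\qquad L\ge e^\kappa\lambda^2S,\qquad \kappa\le\log L,\qquad S\log L\le M .$$
Put $p=\lceil16/\eta\rceil$ and $c_0=\eta^4/(2\cdot10^6(p+1))$. Define
$$K=\Big\lfloor\frac{(2-\eta)\lambda}{\log(\lambda/(c_0\kappa))}\Big\rfloor,\qquad \theta=\sqrt{\frac{c_0\kappa}K},\qquad d=S-\lfloor\eta S\rfloor,\qquad m=\lfloor(1-\eta)d\rfloor,$$
$$k=\Big\lfloor\frac{S-d}K\Big\rfloor,\qquad B=\Big\lfloor\frac{L-S}{Kk}\Big\rfloor,\qquad q=\Big\lceil\frac Mk\Big\rceil,\qquad \tau=\frac{k\kappa}{20},\qquad \nu=\frac{\eta\tau}4 .$$

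Take the constant $C$ of the theorem large. Then $\kappa\le K\le\lambda$, and
$$k\ge\frac{\eta S}{3K},\qquad q\ge k,\qquad \frac{kB}q\ge\frac{\eta LS}{12K^2M}\ge e^{\kappa/2}.$$
By Lemma 1, we may use Lemma 2 with $\zeta=e^{-k\kappa/16}$. The choices above give
$$2\zeta e^\tau\le\tfrac12,\qquad 5\le\nu\le\tau\le S,\qquad q\nu\ge5M,\qquad \tau K\le M,\qquad p\nu/2\ge2\tau,\tag{9}$$
$$\theta\le\frac1{p+1},\qquad \frac{40}\eta\sqrt S\,\theta\le\frac12\sqrt{\frac\nu{p+1}},\qquad \theta^K\ge e^{-(1-\eta/2)\lambda}\ge9\epsilon .\tag{10}$$

Consider the signals
$$h=(u,\ \theta b_1,\ \theta^2b_2,\ \dots,\ \theta^Kb_K,\ 0),\qquad u\in\mathbb R^d,\quad b_1,\dots,b_K\in\mathcal V .$$
They have at most $d+Kk\le S$ nonzero entries. We call $b_\ell$ the $\ell$-th *level*.

The idea is as follows. Until level $\ell$ is located, its columns cannot be stored, so it acts as noise and limits the accuracy of $u$ to about $\theta^\ell$. The error in $u$ then hides level $\ell+1$, until about $d$ further measurements have been read.

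For $0\le\ell\le K$, put $s_\ell=\theta^\ell/(5\sqrt d)$. A *test law of level $\ell$* is specified by a center $c\in\mathbb R^d$ and by fixed values of $b_1,\dots,b_\ell$. Under it, $u\sim N(c,s_\ell^2I_d)$, and $b_{\ell+1},\dots,b_K$ are uniform, all independently. For a Borel function $f$ of $h$ with values in $[0,1]$, let $\|f\|_\ell$ be the supremum of its expectation over the test laws of level $\ell$.

A Gaussian law with covariance at least $s_\ell^2I_d$ is a mixture of laws $N(c,s_\ell^2I_d)$. Hence $\|f\|_\ell$ also bounds the expectation when $u$ has such a law.

We say that $f$ is *$W$-bounded* if
$$\|f\|_\ell\le We^{\tau\ell}\qquad\text{for all }0\le\ell\le K .$$

### B.3. One block of measurements

Group the measurements into blocks of $m$. Within a block, let $A$ be the $m\times d$ matrix of the columns that multiply $u$, and let $Y_\ell$ consist of the columns of level $\ell$. The output vector of the block is
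$$Au+\sum_{\ell=1}^K\theta^\ell Y_\ell b_\ell .$$
Let $I_\ell$ be the indicator of the event $\|Y_\ell b_\ell\|\le2\sqrt S$. Call the block *regular* if all the $I_\ell$ equal $1$ and the $m$ singular values of $A$ lie in $[\eta\sqrt d/4,\ 3\sqrt d]$. By Facts 1 and 2, for every $h$, a block fails to be regular with probability at most
$$2e^{-\eta^2d/32}+Ke^{-S/2}.\tag{11}$$

**Lemma 4.** Let $W\ge e^{-\tau K}$, and let $(f_z)$ be a family of at most $2^M$ functions, each $W$-bounded. Let the index $Z$ be drawn from an arbitrary Borel kernel that depends on the data of one block. Then
$$f(h):=\mathbb E\big[\mathbf 1\{\text{the block is regular}\}\,f_Z(h)\mid h\big]$$
is $e^{(1+\eta)\tau}W$-bounded.

*Proof.* The bound at level $K$ is trivial, because $We^{\tau K}\ge1$. Fix a test law of level $\ell_0<K$, with center $c$. Condition on a matrix $A$ that satisfies the singular value bounds, and on all the other columns except those of $Y:=(Y_{\ell_0+1},\dots,Y_K)$.

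After the known terms are subtracted, the output vector is
$$y=\xi+\Delta(b),\qquad \xi=A(u-c),\qquad \Delta(b)=\sum_{i>\ell_0}\theta^iY_ib_i .$$
Here $\xi\sim N(0,\Sigma)$, with
$$\Sigma=s_{\ell_0}^2AA^T\succeq(\eta\theta^{\ell_0}/20)^2I_m .$$
Let $\varphi_\Sigma$ be its density. Write $u=c+A^+\xi+u^\perp$, where $A^+$ is the pseudoinverse and $u^\perp$ is the independent Gaussian component in $\ker A$. Put
$$G_z(b,\xi)=\mathbb E_{u^\perp}f_z(c+A^+\xi+u^\perp,\ b)\in[0,1].$$
The conditional expectation that we must bound is at most
$$\mathbb E_Y\int\sum_z\mathbb P(Z=z\mid Y,y)\ \mathbb E_b\Big[\Big(\prod_{i>\ell_0}I_i\Big)\,\varphi_\Sigma(y-\Delta(b))\,G_z(b,y-\Delta(b))\Big]\,dy.\tag{12}$$

For fixed $y\in\mathbb R^m$ and $\ell_0\le\ell\le K$, define
$$U_{z,\ell}(b_{\le\ell})=\mathbb E_{b_{>\ell}}\Big[\Big(\prod_{i>\ell}I_i\Big)\,G_z(b,y-\Delta(b))\Big].$$
In Steps 1 and 2, $y$ is a fixed parameter and $Y$ is a Gaussian matrix.

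*Step 1: smoothing by one level.* Fix $z$, a level $\ell>\ell_0$, the vectors $b_{<\ell}$, and all the matrices $Y_i$ with $i\ne\ell$. Then
$$U_{z,\ell}(b_{\le\ell})=H(b_\ell,Y_\ell b_\ell)$$
for a function $H$ that does not depend on $Y_\ell$. We claim that
$$\mathbb E\,H(b_\ell,\ r+g/\sqrt2)\le2e^\nu We^{\tau\ell}\qquad\text{for all } b_\ell \text{ and } r.\tag{13}$$

On the left side, the second argument of $G_z$ is Gaussian with covariance $\theta^{2\ell}I_m/2$. Its mean is a fixed vector minus $\sum_{i>\ell}\theta^iY_ib_i$. When the indicators equal $1$, the $i$-th summand has norm at most $2\sqrt{2S}\,\theta^{i-\ell}$ in units of the standard deviation.

By (9) and (10), Lemma 3 bounds the density of this argument by a sum over $j\ge0$. The $j$-th term is $e^\nu e^{-2\tau j}$ times a Gaussian density with the same covariance, whose mean depends only on $b_{\le\ell+j}$. We may now drop the indicators.

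Under the $j$-th term, and given $b_{\le\ell+j}$, the vector $u=c+A^+\xi+u^\perp$ is Gaussian and independent of the remaining levels. Its covariance is at least $\theta^{2\ell}/(18d)$ on the row space of $A$, and equals $s_{\ell_0}^2$ on the kernel. It is thus at least $s_{\ell+j}^2I_d$.

The expectation of $f_z$ under this term is therefore at most $We^{\tau(\ell+j)}$. Summing over $j$, with $\sum_je^{-\tau j}\le2$, proves (13).

*Step 2: all states and all levels.* Since $I_\ell\le1$, we have $U_{z,\ell-1}\le\mathbb E_{b_\ell}U_{z,\ell}$. By Lemma 2 and (13), except with probability $e^{-q\nu}$,
$$U_{z,\ell-1}(b_{<\ell})\le2\zeta\max_{b_\ell}U_{z,\ell}(b_{\le\ell})+4e^{2\nu}We^{\tau\ell}.\tag{14}$$

Let $\mathcal B$ be the set of pairs $(Y,y)$ for which (14) fails for some $z$, $\ell$ and $b_{<\ell}$. A union bound gives, for every $y$,
$$\mathbb P_Y\big((Y,y)\in\mathcal B\big)\le2^MKL^Se^{-5M}.\tag{15}$$

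Outside $\mathcal B$, we have
$$U_{z,\ell}(b_{\le\ell})\le8e^{2\nu}We^{\tau(\ell+1)}\qquad\text{for all } z,\ b_{\le\ell} \text{ and } \ell_0\le\ell\le K.\tag{16}$$
This holds for $\ell=K$, because $U_{z,K}\le1\le We^{\tau K}$. It follows for smaller $\ell$ by downward induction, from (14) and $2\zeta e^\tau\le1/2$.

*Step 3: removing the likelihood.* When the indicators equal $1$,
$$\|\Sigma^{-1/2}\theta^iY_ib_i\|\le(40/\eta)\sqrt S\,\theta^{i-\ell_0}.$$
By (9), (10) and Lemma 3,
$$\varphi_\Sigma(y-\Delta(b))\le e^\nu\sum_{j=0}^{K-\ell_0}e^{-2\tau j}\,\varphi_\Sigma(y-c_j),$$
where $c_j$ depends only on $Y$ and $b_{\le\ell_0+j}$.

Insert this into (12), and drop the indicators $I_i$ with $i\le\ell_0+j$ from the $j$-th term. Averaging over the remaining levels produces $U_{z,\ell_0+j}$. Outside $\mathcal B$, this is bounded by (16), uniformly in $z$. Each density integrates to $1$ in $y$. Hence the part of (12) outside $\mathcal B$ is at most
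$$e^\nu\sum_je^{-2\tau j}\cdot8e^{2\nu}We^{\tau(\ell_0+j+1)}\le16e^{3\nu}We^{\tau(\ell_0+1)} .$$

On $\mathcal B$, use $G_z\le1$. When the indicators equal $1$, we have $\|\Sigma^{-1/2}\Delta(b)\|^2\le\nu\le S$. Completing the square gives
$$\varphi_\Sigma(y-\Delta(b))\le2^{m/2}e^{S/2}\varphi_{2\Sigma}(y)\le e^S\varphi_{2\Sigma}(y).$$
By (15) and (9), this part of (12) is at most
$$e^S\,2^MKL^Se^{-5M}\le e^{-M}\le e^{-\tau K}\le W .$$

Altogether, (12) is at most
$$17e^{3\nu}We^{\tau(\ell_0+1)}\le e^{4\nu+\tau}We^{\tau\ell_0}=e^{(1+\eta)\tau}We^{\tau\ell_0}.$$
Averaging over the conditioned columns proves the lemma. ∎

### B.4. The proof

Put $J=\lfloor(K-1)/(1+\eta)\rfloor$. Consider an $M$-bit estimator that reads at most $Jm$ measurements. By letting it ignore additional ones, we may assume that it reads exactly $J$ blocks.

Let $f_{t,z}(h)$ be the probability that the estimator, started in state $z$ after $t$ blocks, meets only regular blocks from then on and outputs $\hat h$ with $\|\hat h-h\|\le\epsilon$.

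For $t=J$, the law of the output does not depend on $h$. Success requires $u$ to lie in a ball of radius $\epsilon$, whose volume is at most $(2\pi e\epsilon^2/d)^{d/2}$. Under a test law of level $\ell$, the density of $u$ is at most $(2\pi s_\ell^2)^{-d/2}$. By (9) and (10),
$$\|f_{J,z}\|_\ell\le(9\epsilon/\theta^\ell)^d\le\theta^{(K-\ell)d}\le e^{-\tau(K-\ell)} .$$
So the functions $f_{J,z}$ are $e^{-\tau K}$-bounded.

Each block is independent of the earlier ones, so Lemma 4 leads from the family $(f_{t+1,z})_z$ to each function $f_{t,z}$. Applying it $J$ times gives, for every initial state $z$,
$$\|f_{0,z}\|_0\le e^{-\tau K+(1+\eta)\tau J}\le e^{-\tau}.$$

Now draw $h$ from the test law of level $0$ with center $0$. Then $\|u\|^2$ has the law of $\chi_d^2/(25d)$, and $\sum_\ell\theta^{2\ell}\le1/2$. Thus $h$ is admissible except with probability $2e^{-d/16}$. By (11), the estimator succeeds with probability at most
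$$e^{-\tau}+J\big(2e^{-\eta^2d/32}+Ke^{-S/2}\big).$$
Since $J\le K\le\sqrt S$ and $S\ge e^\kappa$, this is less than $1/2$ when $C$ is large. The estimator therefore cannot succeed with probability $2/3$ on every admissible signal.

Consequently,
$$n_*(M,\epsilon)>Jm\ge(2-\mathcal O(\eta))\,\frac{S\lambda}{\log(\lambda/(c_0\kappa))} .$$
For $\lambda/\kappa\ge C$, the denominator is at most $(1+\eta)\log(\lambda/\kappa)$. Rescaling $\eta$ gives (3). ∎
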